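# Serre depth and Serre's condition without local duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Ficarra's theorem relating Serre depth to Serre's condition $(S_r)$. Both implications follow from one induction on $r$, in which the module is cut by a regular element. For one implication the element is chosen in a prime ideal, and for the other in the annihilator of a local cohomology module. The proof uses no local duality, completion or structure theorem, and it works with "Cohen–Macaulay" in place of "Gorenstein".

## 1. Introduction

Let $(R,\mathfrak m,K)$ be a Noetherian local ring or a standard graded $K$-algebra. Let $M$ be a finitely generated $R$-module, graded in the second case. Write $H^j=H^j_{\mathfrak m}$. Let $D$ be the Matlis dual: $\operatorname{Hom}_R(-,E)$ with $E=E_R(K)$ in the local case, and the graded $K$-dual in the graded case. The dimension of an $R$-module is that of its support in $\operatorname{Spec}R$, with $\dim 0=-\infty$. Put
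$$\delta_j(M)=\dim D(H^j(M)).$$

For $r\ge1$ and $M\neq0$, the *$r$-th Serre depth* [MT, F] is
$$S_r\text{-depth}(M)=\min\{j:\ \delta_j(M)\ge j-r+1\}.$$
One sets $S_r\text{-depth}(0)=-\infty$. The module $M$ satisfies $(S_r)$ if $\operatorname{depth}M_P\ge\min\{r,\dim M_P\}$ for all $P\in\operatorname{Supp}M$.

**Theorem.** *Let $r\ge1$, and consider the conditions*

- (a) *$M$ is equidimensional and satisfies $(S_r)$;*
- (b) *$S_r\text{-depth}(M)=\dim M$.*

*Then the following hold.*

1. *(b) implies (a).*
2. *If $R$ is a quotient of a Cohen–Macaulay ring, then (a) implies (b).*
3. *If $R$ is such a quotient, $r\ge2$, and $M$ is indecomposable or a quotient of $R$, then "equidimensional" can be omitted from (a).*

Gorenstein rings are Cohen–Macaulay, so this contains the whole of the main theorem (Theorem A) of [F].

### Previous results

Schenzel [S1, Lemma 2.1], [S2, Lemma 3.2.1] proved the equivalence for equidimensional modules over a quotient of a Gorenstein ring $S$. The standard proof applies local duality at $\mathfrak m$ and again at each prime, and compares the two by localizing $\operatorname{Ext}_S(M,S)$.

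Cuong, Nhan and Nga [CNN, Lemmas 4.1 and 4.4] extended the equivalence to universally catenary local rings with Cohen–Macaulay formal fibres. This covers part 2. They use a theorem of Brodmann and Sharp [BS2, Proposition 2.5], which brings the consequences of local duality down from the completion.

Ficarra [F] obtains part 1 over arbitrary local rings from the Gorenstein case, using completion, Cohen's structure theorem and flat descent. For part 3 he quotes [EGA, 5.10.9] and [MV, Lemma 2.8].

### What is new

The contribution is the proof. The arguments above all depend on local duality and, over general rings, on the structure theory of complete rings. We replace these tools by a short induction (Proposition 3) and two lemmas proved directly from the long exact sequence. We need no Gorenstein rings, canonical modules, attached primes or formal fibres, nor Grothendieck's vanishing and non-vanishing theorems. Proposition 3 could also be deduced from Faltings' annihilator theorem in Kawasaki's form [Ka], but we use no part of that theorem.

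The ingredients have the following precedents.

- Lemma 1 is a weak form of a result of Sharp [BS1, 11.3.9]. Our proof of it is in the spirit of Schenzel's annihilator estimates [S2].
- The statement of Lemma 2 is in [CNN, Corollary 4.2]. Our proof uses a reduction modulo a regular sequence, as does Zhou [Z, Corollary 3.3].
- Cutting by annihilators of local cohomology is familiar from the theory of p-standard systems of parameters [CC]. Serre depth modulo a regular element is studied in [F] and [C].
- The proof of part 3 is Hartshorne's connectedness argument [H].

## 2. Tools

Besides basic facts on associated primes, depth and Cohen–Macaulay rings, we use the long exact sequence of local cohomology and these standard properties, numbered as in [BS1].

- $H^j$ is unchanged when $M$ is viewed over a local ring mapping onto $R$, and it commutes with localization (4.2.1, 4.3.2).
- For $\overline M=M/H^0(M)$, we have $H^0(\overline M)=0$ and $H^j(\overline M)\cong H^j(M)$ for $j>0$ (§2.1).
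- $H^j_I(M)=0$ if $j<\operatorname{depth}M_P$ for all primes $P\supseteq I$ (6.2.7, with [BH, 1.2.10]).
- $H^j(M)$ is Artinian (7.1.3).
- The Mayer–Vietoris sequence (3.2.3), needed only for part 3.

**Until the end of the local case in Section 4, $R$ is local.** Put $\mathfrak a_j(M)=\operatorname{Ann}_R H^j(M)$. Then
$$\delta_j(M)=\dim R/\mathfrak a_j(M).\tag{1}$$
Indeed, the Artinian module $H^j(M)$ embeds in some $E^s$. The $s$ components of the embedding generate a submodule of $D(H^j(M))$ with annihilator exactly $\mathfrak a_j(M)$. This ideal also kills all of $D(H^j(M))$, whose support is therefore $V(\mathfrak a_j(M))$.

If $X\to Y\to Z$ is exact, then $(\operatorname{Ann}X)(\operatorname{Ann}Z)$ kills $Y$. Hence
$$\dim R/\operatorname{Ann}Y\le\max\{\dim R/\operatorname{Ann}X,\ \dim R/\operatorname{Ann}Z\}.\tag{2}$$
Finally, a nonzerodivisor $x$ on $M$ gives the exact sequences
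$$H^j(M)\to H^j(M/xM)\to H^{j+1}(M)\xrightarrow{\ x\ }H^{j+1}(M).\tag{3}$$

## 3. The induction

**Lemma 1.** *If $P\in\operatorname{Ass}M$, then $\delta_j(M)\ge j$ for some $j\le\dim R/P$.*

*Proof.* We first prove the following claim, for all $M$ and all $b\in R$, by induction on $t\ge0$.

> If $b$ kills $H^j(M)$ for all $j<t$, then $b^{2^t-1}$ kills every submodule $N\subseteq M$ with $\dim N<t$.

If $t=0$, then $N=0$. Let $t>0$. Write $\overline N$ for the image of $N$ in $\overline M=M/H^0(M)$, and choose a nonzerodivisor $x\in\mathfrak m$ on $\overline M$.

For each $k\ge1$, sequence (3) shows that $b^2$ kills $H^j(\overline M/x^k\overline M)$ for $j<t-1$. The image of $\overline N$ in $\overline M/x^k\overline M$ is a quotient of $\overline N/x^k\overline N$, so it has dimension less than $t-1$. By induction and Krull's intersection theorem,
$$b^{2^t-2}\,\overline N\subseteq\bigcap_{k\ge1}x^k\overline M=0.$$
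Thus $b^{2^t-2}N\subseteq H^0(M)$. Since $b$ kills $H^0(M)$, the claim follows.

Now take $N\cong R/P$ and $t=\dim R/P+1$. The claim gives $\bigcap_{j<t}\mathfrak a_j(M)\subseteq P$. So $\mathfrak a_j(M)\subseteq P$ for some $j\le\dim R/P$, and then $\delta_j(M)\ge\dim R/P\ge j$. ∎

**Lemma 2.** *If $R$ is a quotient of a Cohen–Macaulay ring, then $\delta_j(M)\le j$ for all $j$.*

*Proof.* After localizing, we may take that Cohen–Macaulay ring to be local. Replacing $R$ by it does not change $R/\mathfrak a_j(M)$, so assume that $R$ is Cohen–Macaulay.

We induct on $j$, for all $M$ at once. The case $j<0$ is trivial. By (2) and a prime filtration, we may assume $M=R/P$ with $P$ prime. If $\dim R/P\le j$, we are done, because $P\subseteq\mathfrak a_j(M)$.

Otherwise, let $C$ be the quotient of $R$ by a maximal regular sequence in $P$. Then $P$ is a minimal prime of $C$, so $M$ embeds in $C$. As $C$ is Cohen–Macaulay of dimension greater than $j$, we have $H^j(C)=0$. Hence $H^{j-1}(C/M)$ maps onto $H^j(M)$, and $\delta_j(M)\le\delta_{j-1}(C/M)\le j-1$. ∎

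For integers $r\ge0$ and $n$, consider these two conditions on $M$:
$$\begin{aligned}
A(r,n):&\quad \operatorname{depth}M_P\ge\min\{r,\ n-\dim R/P\}\quad\text{for all }P\in\operatorname{Supp}M;\\
B(r,n):&\quad \delta_j(M)\le j-r\quad\text{for all }j<n.
\end{aligned}$$

**Proposition 3.** *$B(r,n)$ implies $A(r,n)$. The converse holds if $R$ is a quotient of a Cohen–Macaulay ring.*

*Proof.* We induct on $r$, for all $M$ and $n$. Condition $A(0,n)$ always holds, and the converse for $r=0$ follows from Lemma 2.

Let $r\ge1$. Each condition forces $\dim R/Q\ge n$ for every $Q\in\operatorname{Ass}M$. For $A(r,n)$ this is because $\operatorname{depth}M_Q=0$, and for $B(r,n)$ it follows from Lemma 1. So, under either condition, prime avoidance gives:

> $(*)$ Every proper ideal $I$ with $\dim R/I<n$ contains an $M$-regular element.

*Assume $B(r,n)$.* Let $P\in\operatorname{Supp}M$. There is nothing to prove unless $\dim R/P<n$. In that case $(*)$ gives an $M$-regular element $x\in P$. By (2) and (3),
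$$\delta_j(M/xM)\le\max\{\delta_j(M),\delta_{j+1}(M)\}\le j-(r-1)\qquad\text{for }j<n-1.$$
So $M/xM$ satisfies $B(r-1,n-1)$, and hence $A(r-1,n-1)$ by induction. Therefore
$$\operatorname{depth}M_P=1+\operatorname{depth}(M/xM)_P\ge\min\{r,\ n-\dim R/P\}.$$

*Assume $A(r,n)$, with $R$ a quotient of a Cohen–Macaulay ring.* Let $j<n$ with $H^j(M)\ne0$. By Lemma 2 and $(*)$, there is an $M$-regular element $x\in\mathfrak a_j(M)$. Passing to $M/xM$ lowers the depth by one at each prime of $\operatorname{Supp}(M/xM)$. So $M/xM$ satisfies $A(r-1,n-1)$, and hence $B(r-1,n-1)$ by induction. Since $x$ kills $H^j(M)$, sequence (3) shows that $H^{j-1}(M/xM)$ maps onto $H^j(M)$. Therefore
$$\delta_j(M)\le\delta_{j-1}(M/xM)\le(j-1)-(r-1)=j-r.\qquad∎$$

## 4. Proof of the Theorem

The case $M=0$ is trivial, so let $d=\dim M\ge0$.

### The local case

Lemma 1, applied to any associated prime, gives $S_r\text{-depth}(M)\le d$. Thus (b) is equivalent to $B(r,d)$.

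**Part 1.** By Proposition 3, (b) implies $A(r,d)$. At a minimal prime $P$ of $M$ the depth is zero, so $A(r,d)$ gives $\dim R/P=d$. It also gives $(S_r)$, because $d-\dim R/P\ge\dim M_P$ for every $P\in\operatorname{Supp}M$.

**Part 2.** A quotient of a Cohen–Macaulay ring is catenary [BH, 2.1.12]. So if a prime $P$ contains some $Q\in\operatorname{Supp}M$ with $\dim R/Q=d$, then
$$\dim M_P=d-\dim R/P.\tag{4}$$
Under (a), this applies to every $P\in\operatorname{Supp}M$, and $(S_r)$ becomes $A(r,d)$. Proposition 3 now gives (b).

**Part 3.** A nonzero quotient of $R$ is indecomposable by Nakayama's lemma. So it suffices to show that $M$ decomposes if it satisfies $(S_2)$ and is not equidimensional.

Let $I$ be the intersection of the minimal primes $Q$ of $M$ with $\dim R/Q=d$, and let $J$ be the intersection of the other minimal primes. A prime $P\supseteq I+J$ contains one minimal prime of each kind, and so contains both strictly. Thus $\dim R/P\le d-2$. By (4) and $(S_2)$, we get $\operatorname{depth}M_P\ge2$.

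It follows that $H^0_{I+J}(M)=H^1_{I+J}(M)=0$. The Mayer–Vietoris sequence then gives
$$H^0_I(M)\oplus H^0_J(M)\cong H^0_{I\cap J}(M)=M.$$
Both summands are nonzero, because each of $I$ and $J$ lies in an associated prime of $M$.

### The graded case

Formula (1) holds by the same argument, with shifts of the graded injective hull $D(R)$ in place of $E$. We check that (a) and (b) are unchanged on passing to $M_{\mathfrak m}$.

Elements outside $\mathfrak m$ act bijectively on $H^j(M)$, so $\mathfrak a_j(M_{\mathfrak m})=\mathfrak a_j(M)R_{\mathfrak m}$. The ideals $\mathfrak a_j(M)$ and the minimal primes of $M$ are homogeneous. Hence localization at $\mathfrak m$ does not affect $\delta_j$, the Serre depth, the dimension or equidimensionality.

If $P\in\operatorname{Supp}M$ is not homogeneous, let $P^*$ be the prime generated by its homogeneous elements. The depth and the dimension of $M_P$ each exceed those of $M_{P^*}$ by one [BH, 1.5.8, 1.5.9]. So $(S_r)$ can be tested at homogeneous primes, all of which lie in $\mathfrak m$.

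Parts 1 and 2 therefore follow from the local case. The proof of part 3 applies as written: (4) holds over every finitely generated $K$-algebra, and the two summands are graded because $I$ and $J$ are homogeneous. ∎

## 5. Two remarks

Neither remark is used in the proof.

**The value of the Serre depth.** Let $R$ be a local quotient of a Cohen–Macaulay ring, and let $M\ne0$. Condition $B(r,n)$ says that $S_r\text{-depth}(M)\ge n$. Letting $n$ vary in Proposition 3 gives
$$S_r\text{-depth}(M)=\min\{\operatorname{depth}M_P+\dim R/P:\ P\in\operatorname{Supp}M,\ \operatorname{depth}M_P<r\}.$$
For an ideal $I$ of such a ring, Kimura [Ki] proved that there is one $k_0$ such that $\operatorname{depth}(R/I^k)_P=\operatorname{depth}(R/I^{k_0})_P$ for all $k\ge k_0$ and all primes $P$. By the formula, $S_r\text{-depth}(R/I^k)$ is then constant for $k\ge k_0$. This proves Conjecture G of [F] for these rings and, by localization at $\mathfrak m$, for all standard graded algebras.

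**Dimension over the completion.** Following the definition in [F], we have measured $D(H^j(M))$ over $R$. Its dimension over $\widehat R$ can be smaller, by (1) and [CNN, Example 2.5]. The Theorem also holds under that convention, which replaces (b) by the condition (b′): $S_r\text{-depth}_{\widehat R}(\widehat M)=d$. It suffices to check that (b) ⇒ (b′) ⇒ (a).

The first implication follows from $\mathfrak a_j(M)\widehat R\subseteq\mathfrak a_j(\widehat M)$. For the second, (b′) gives $A(r,d)$ for $\widehat M$. Given $P\in\operatorname{Supp}M$, choose a minimal prime $Q$ of $P\widehat R$ with $\dim\widehat R/Q=\dim R/P$. By flatness, $Q\cap R=P$ and $\operatorname{depth}\widehat M_Q=\operatorname{depth}M_P$ [BH, 1.2.16]. So $M$ satisfies $A(r,d)$, which implies (a) as in part 1.

## References

[BS1] M. Brodmann, R. Y. Sharp, *Local Cohomology: An Algebraic Introduction with Geometric Applications*, Cambridge Univ. Press, 1998; 2nd ed., 2013.

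[BS2] M. Brodmann, R. Y. Sharp, On the dimension and multiplicity of local cohomology modules, *Nagoya Math. J.* 167 (2002), 217–233.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge Univ. Press, 1998.

[C] H. Cai, $S_r$ properties of generalized Cohen–Macaulay modules and rings having liftable local cohomology via Serre depth, arXiv:2607.08995.

[CC] N. T. Cuong, D. T. Cuong, Local cohomology annihilators and Macaulayfication, arXiv:1305.5609.

[CNN] N. T. Cuong, L. T. Nhan, N. T. K. Nga, On pseudo supports and non Cohen–Macaulay locus of finitely generated modules, *J. Algebra* 323 (2010); arXiv:1003.3974.

[EGA] A. Grothendieck, Éléments de géométrie algébrique IV, seconde partie, *Publ. Math. IHÉS* 24 (1965).

[F] A. Ficarra, Serre depth and local cohomology, arXiv:2602.17240.

[H] R. Hartshorne, Complete intersections and connectedness, *Amer. J. Math.* 84 (1962), 497–508.

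[Ka] T. Kawasaki, On Faltings' annihilator theorem, *Proc. Amer. Math. Soc.* 136 (2008); arXiv:math/0610312.

[Ki] K. Kimura, Asymptotic stability of depths of localizations of modules, arXiv:2207.07807.

[MT] Y. Muta, N. Terai, The Serre depth of Stanley–Reisner rings and the depth of their symbolic powers, arXiv:2509.14838.

[MV] T. Marley, J. C. Vassilev, Cofiniteness and associated primes of local cohomology modules, *J. Algebra* 256 (2002), 180–193.

[S1] P. Schenzel, Zur lokalen Kohomologie des kanonischen Moduls, *Math. Z.* 165 (1979), 223–230.

[S2] P. Schenzel, *Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe*, Lecture Notes in Math. 907, Springer, 1982.

[Z] C. Zhou, Uniform annihilators of local cohomology, *J. Algebra* 305 (2006); arXiv:math/0604235.
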